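# The Poincaré recurrence time of a nonlinear chain: exact exponent and perspectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi-Pasta-Ulam (FPU) recurrence is distinguished from Poincaré recurrence by the argument that the latter takes a time exponential in the number $N$ of particles. This argument rests on the harmonic chain. We prove the exponential law for a nonlinear chain, the Toda lattice, at every temperature, and we find the exponent. The first return to a small cell of phase space takes a time $e^{Nh+o(N)}$, where $h$ is the coarse-grained entropy per particle. This is the largest exponent that Kac's lemma allows, although the lattice is integrable. For small cells it is, to leading order, at least twice the harmonic exponent, however weak the nonlinearity.

## 1. The physical question

A long wave in the FPU chain [1] nearly returns to its initial shape after a time which Toda [2] estimated to be of order $N^{5/2}$. Dauxois, Peyrard and Ruffo [3] contrast this with the Poincaré recurrence time, which is exponential in $N$ for harmonic springs. They expect a weak nonlinearity to change little, and point out that no rigorous result is available.

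We settle the question for thermal states of the lattice from which Toda obtained his estimate. On a ring of $N$ sites, with stretches $r_i$ and momenta $p_i$, its Hamiltonian is

$$H=\sum_{i=1}^N\Big(\frac{p_i^2}{2}+V(r_i)\Big),\qquad V(r)=\frac{e^{2\alpha r}-1-2\alpha r}{4\alpha^2}=\frac{r^2}2+\frac{\alpha r^3}3+O(r^4).\tag{1}$$

The equations $\dot r_i=p_{i+1}-p_i$ and $\dot p_i=V'(r_i)-V'(r_{i-1})$ define a flow $\Phi_t$ on $\mathbb R^{2N}$. The initial state $x$ is drawn from the invariant Gibbs measure $\mathbb P\propto e^{-\beta H}\prod dr_i\,dp_i$.

Divide phase space into the cubic cells of a grid of mesh $\delta$, and let $Q(x)$ be the cell containing $x$. The Poincaré time is

$$T_P(x)=\inf\{t\ge1:\ \Phi_tx\in Q(x)\}.$$

If $\pi_q$ is the Gibbs probability that $(r_1,p_1)$ lies in the square $q$ of the planar grid, the entropy per particle is $h=-\sum_q\pi_q\log\pi_q$.

**Theorem.** *Fix $\alpha,\beta,\delta>0$ with $\alpha\delta\le10^{-3}$. As $N\to\infty$,*

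$$\frac1N\log T_P\longrightarrow h\qquad\text{in probability.}\tag{2}$$

For small cells $h=2\log(1/\delta)+O(1)$. Section 5 shows that the harmonic exponent is at most $\log(1/\delta)+O(1)$. The expected exponential growth is thus confirmed, but its rate jumps at $\alpha=0$.

## 2. Poincaré, Kac, Toda: the characters

**Poincaré** proved that returns occur, and **Kac** [4] bounded their mean time by the inverse measure of the target set. This gives no lower bound for a given dynamics. Ornstein and Weiss [5] later related return times to entropy, for long stretches of one ergodic process. Our limit is a different one, and our flow is not ergodic.

**Hemmer, Maximon and Wergeland** [6] computed the mean recurrence time of the harmonic chain and found an exponential law, as did Mazur and Montroll [7]. These are the closest earlier results. They use the linearity of the motion, and they concern the mean interval between returns, which does not exclude an early first return. Kotowski and Oszmaniec [8] have recently treated quantum recurrence. Rigorous work on FPU chains, surveyed in [9], addresses the slow drift of energies and correlations. We know of no earlier exponential lower bound on the return time of a nonlinear chain.

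**Toda's** periodic lattice is solved by finite-gap theory [10–12]. Its thermal spectrum was studied by Spohn [13], and by Grava, Guionnet, Kozlowski and Little [14] in the separated variables that we also use. Bulchandani, Cao and Moore [15] identified its quasiparticles with eigenvectors of the Lax matrix. Aggarwal [16] made this rigorous through localization, and justified the logarithmic scattering shifts which appear in the matrix $B$ below. Our task is to control the motion for exponentially long times, and to estimate exponentially small probabilities on a single invariant torus.

## 3. The stage: invariant tori in thermal equilibrium

Below, $c,C,K$ are positive constants independent of $N$, which may change from line to line. "With high probability" (w.h.p.) means with probability tending to one. Distances in phase space are taken in the supremum norm.

Put $a_i=e^{\alpha r_i}$, $b_i=2\alpha p_i$ and $\vartheta=\beta/4\alpha^2$. Then

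$$\dot a_i=\tfrac12a_i(b_{i+1}-b_i),\qquad \dot b_i=a_i^2-a_{i-1}^2.\tag{3}$$

Under $\mathbb P$ these variables are independent. Each $b_i$ is Gaussian with variance $1/\vartheta$, and $\vartheta a_i^2$ has the Gamma law of shape $\vartheta$.

Let $L$ be the Hermitian periodic tridiagonal matrix with $L_{ii}=b_i$, $L_{i,i+1}=a_i$ for $i<N$, and $L_{N1}=\mathrm ia_N$. Denote its eigenvalues by $\lambda_1<\dots<\lambda_N$ and its unit eigenvectors by $\psi_j$. Write

$$D(z)=\det(z-L),\qquad A=\prod a_i=e^{-s},\qquad \lambda_*=\sqrt{2\log N/\vartheta}.$$

The Floquet discriminant is $D/A$, and $\Lambda=(s,\lambda)$ is conserved. Define

$$B=sI+\sum_{j<k}\log|\lambda_j-\lambda_k|\,(e_j-e_k)(e_j-e_k)^T,\tag{4}$$

so that $B_{jj}=\log(|D'(\lambda_j)|/A)$. This matrix preserves the space $W$ of vectors with zero sum. Let $\Pi$ be the orthogonal projection on $W$. We call $\Lambda$ *regular* if

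$$|s|+\sum\lambda_j^2\le CN,\quad |\lambda_j|\le C\lambda_*,\quad \lambda_{j+1}-\lambda_j\ge cN^{-3},\quad B_{jj}\ge cN\quad\text{for all }j.$$

We shall also cut the ring into blocks with lengths between $\ell=\lceil N^{1/20}\rceil$ and $2\ell$. The *block eigenvalues* are those of $L$ with the bonds between blocks removed. Finally, let $\eta=N^{-K_1}$, where $K_1$ is a large constant.

**Lemma 1.** *The following hold w.h.p.*

*(a) For fixed $u>0$, at most $N^{1-u^2+o(1)}$ eigenvalues exceed $u\lambda_*$ in modulus. For fixed $m$, the $m$ largest equal $(1+o(1))\lambda_*$.*

*(b) $\Lambda$ is regular.*

*(c) All but $N^{0.96}$ eigenvalues of $L$ can be paired with distinct block eigenvalues lying in the same interval of the grid $\eta\mathbb Z$.*

**Lemma 2.** *For any choice of the constants defining regularity, and large $N$, the states with regular $\Lambda$ are parametrized as $x(\Lambda,\phi)$. The angles $\phi$ range over the torus $\mathbb T=\{\phi\in(\mathbb R/\mathbb Z)^N:\sum\phi_j=(N-1)/2\}$, and the following hold.*

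*(a) The flow is $\phi\mapsto\phi+t\omega(\Lambda)$. One has $B\ge cN$ on $W$. The angles are uniform and independent of $\Lambda$, whose density is proportional to*

$$(1+o(1))\,e^{-\vartheta\sum\lambda_j^2/2-2\vartheta s}\,\det\nolimits_WB.\tag{5}$$

*(b) With $v=B^{-1}\Pi\lambda$, the difference $\omega-v/2$ and its first derivatives are $O(e^{-cN})$. The derivatives $\partial_\Lambda x$ and $\partial_\Lambda^2\omega$ are bounded by $N^K$.*

*(c) The map $\partial_\lambda\omega:W\to W$ has an inverse bounded by $N^K$.*

*(d) Outside an event of probability $\exp(-N^{1/4})$, the inequality $|\psi_j(n)|\ge N^{-2}$ implies that $\phi_j$ is within $N^{-1/3}$ of $\pm n/N$ modulo 1. The sign is fixed by convention.*

These two lemmas are proved in the appendices. The third says that knowing the integrals of motion to any polynomial accuracy hardly helps in guessing the cell. Let $\mathcal B(x)$ be the grid cube of side $\eta$ that contains $\Lambda(x)$, in the coordinates $(s,\sum\lambda_j,\lambda_1,\dots,\lambda_{N-1})$.

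**Lemma 3.** *For every $\varepsilon>0$, w.h.p. $\mathbb P(Q(x)\mid\mathcal B(x))\le e^{-N(h-\varepsilon)}$.*

*Proof.* We resample the fine structure of the spectrum while changing few coordinates of the cell.

The matrix of a block is determined by its eigenvalues $\nu_j$ and the squares $w_j$ of the first components of its eigenvectors. By the Jacobian formula of [17], its law in these coordinates has density proportional to $e^{-\vartheta\sum\nu_j^2/2}\prod a_k^{2\vartheta}/\prod w_j$. For a subset $S$ of indices, put

$$\tau_S=\prod_{j\in S}w_j\prod_{i<j\in S}(\nu_i-\nu_j)^2,\qquad \tau_k=\sum_{|S|=k}\tau_S.$$

Heine's formulas for orthogonal polynomials give

$$a_k^2=\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2},\qquad b_1+\dots+b_k=\frac1{\tau_k}\sum_{|S|=k}\tau_S\sum_{j\in S}\nu_j .$$

By Minami's estimate (Appendix A), outside probability $O(\ell^{-1/2})$ the $\nu_j$ are $\ell^{-3}$-separated and bounded by $\log N$. Moving each of them by at most $\ell^{-10}$ then multiplies every $\tau_S$ by $1+O(\ell^{-5})$. The stretches and momenta move by $O(\ell^{-3})$, and the density changes by a factor $1+O(\ell^{-4})$.

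For each interval of the grid $\ell^{-10}\mathbb Z$, take an infinite sequence of independent uniform points in it. Let $\Upsilon$ be the collection of these sequences, independent of $x$. Replace the block eigenvalues in each interval by the first terms of its sequence, keeping the $w_j$ and the bonds between blocks. Call the new state $\tilde x$.

Each block of $\tilde x$ is within $O(\ell^{-1/2})$ of the Gibbs law in total variation. It keeps its cell with probability $1-O(\ell^{-1/2})$. Coupling block by block, we obtain $x'$ with law $\mathbb P$ such that, w.h.p., outside blocks containing $N^{0.98}$ sites in total, $x'$ equals $\tilde x$ and has the same cell coordinates as $x$.

We now count, on the likely event that all coordinates and eigenvalues are at most $C\log N$ in modulus.

- Given $\Upsilon$, the block eigenvalues of $\tilde x$ are determined by $O(N^{1/2}\log N)$ occupation numbers. These take $e^{o(N)}$ values.
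- By Lemma 1(c) applied to $x'$, specifying $O(N^{0.98})$ further grid intervals determines $\mathcal B(x')$. This again gives $e^{o(N)}$ choices.
- Each cube has at most $e^{N(h-\varepsilon)}$ cells violating the stated inequality.
- Given $Q(x')$, there are $e^{o(N)}$ choices for $Q(x)$.

Thus, if $x'$ violates the inequality, then $Q(x)$ belongs to a list of $e^{N(h-\varepsilon)+o(N)}$ cells determined by $\Upsilon$, up to an event of vanishing probability. But $x$ is independent of $\Upsilon$, and $\mathbb P(Q(x))=e^{-Nh+o(N)}$ w.h.p. by the law of large numbers. The probability of a violation therefore tends to zero. ∎

## 4. Epilogue: the solution of the recurrence problem

### 4.1 The upper bound

Kac's lemma for the map $\Phi_1$ gives $\int_QT_P\,d\mathbb P\le1$ for each cell $Q$. Hence $\mathbb E[T_P\,\mathbb P(Q(x))]\le1$. Markov's inequality and the law of large numbers give $T_P\le e^{N(h+\varepsilon)}$ w.h.p.

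For the lower bound we work on the likely invariant event $\|L\|\le2\lambda_*$. There all coordinates move at speed $O(\log N)$. A return therefore produces a *near return*: a time $t\ge1$ in $N^{-4}\mathbb Z$ at which $\Phi_tx$ is within $N^{-3}$ of $Q(x)$. We exclude near returns in three ranges of time.

### 4.2 Long times: $N^{K_2}\le t\le e^{N(h-\varepsilon)}$

Let $Q^+$ be the $3N^{-3}$-neighbourhood of $Q$. Since the coordinates are independent, with bounded unimodal densities,

$$\mathbb E\,\frac{\mathbb P(Q(x)^+\mid\mathcal B(x))}{\mathbb P(Q(x)\mid\mathcal B(x))}\le\sum_Q\mathbb P(Q^+)=(1+O(N^{-3}))^{2N}\le C.\tag{6}$$

By Lemma 3, w.h.p.

$$\mathbb P(Q(x)^+\mid\mathcal B(x))\le e^{-N(h-\varepsilon/2)}.\tag{7}$$

Also, w.h.p. $\Lambda$ is regular and $x$ is farther than $N^{-3}$ from the walls of its cell. We impose these three conditions, none of which depends on $t$.

Fix a cube $\mathcal B$ containing a regular point, with centre $\Lambda_0$. For $K_1$ large, (5) is constant on $\mathcal B$ up to a factor 2. Moreover $x(\Lambda,\phi)$ stays within $N^{-3}$ of $x(\Lambda_0,\phi)$. Our conditions then make $Q=Q(x)$ a function of $\phi$ alone. A near return forces

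$$\phi+t\omega(\Lambda)\in F=\{\phi':\operatorname{dist}(x(\Lambda_0,\phi'),Q)\le2N^{-3}\}.$$

The Haar measure of $F$ is at most $\mathbb P(Q^+\mid\mathcal B)$.

Condition on $\phi$, $s$ and $\sum\lambda_j$. Regard $(\omega_1,\dots,\omega_{N-1})$ as a function of $(\lambda_1,\dots,\lambda_{N-1})$, and let $M$ be its derivative at the centre of this slice of $\mathcal B$. By Lemma 2(b,c), for $K_1$ large, $M^{-1}\partial\omega$ is within $N^{-3}$ of the identity in the supremum operator norm.

It follows that $\omega$ is injective on the slice, and that $t\omega$ has density at most $C/(\eta^{N-1}|\det tM|)$. Its range lies in the image under $tM$ of a cube of side $(1+N^{-2})\eta$. Choose $K_2$ so that $\|(tM)^{-1}\|\le N^{-3}\eta$. Attaching a unit cube to each point and comparing volumes shows that this image contains at most $C\eta^{N-1}|\det tM|$ points of any translate of $\mathbb Z^{N-1}$.

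Hence $t\omega$ has density at most $C$ modulo 1. By (7), a near return at time $t$ has probability at most $Ce^{-N(h-\varepsilon/2)}$. The sum over the $N^4e^{N(h-\varepsilon)}$ grid times tends to zero.

### 4.3 Intermediate times: $N^{0.9}\le t\le N^{K_2}$

Here we follow the fastest solitons. Fix an integer $m$ with $0.09m>K_2+5$, and let $J$ index the $m$ largest eigenvalues. By Lemma 1 we may assume that $\Lambda$ is regular and that its $m+1$ largest eigenvalues are $(1+o(1))\lambda_*$. We may also assume that at most $N^{0.76}$ eigenvalues exceed $\lambda_*/2$ in modulus, and that at most $N^{0.04}$ exceed $0.98\lambda_*$.

*The largest eigenvalues are isolated.* Move one $\lambda_j$, $j\in J$, by $o(\lambda_*)$ to a point at distance at least $N^{-3}$ from the others. By (4), the change of $B$ has trace norm $o(N)+O(N^{0.76}\log N)=o(N)$. Since $B\ge cN$ on $W$, regularity persists and $\det_WB$ changes by a factor $1+o(1)$. The density (5) changes by a factor $N^{o(1)}$.

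Given the other eigenvalues, the positions of $\lambda_j$ within $N^{-0.05}$ of a neighbour have total length $O(N^{-0.05})$. Compare them with the unit interval starting one unit above the largest of the others. This shows that they have probability at most $N^{-0.05+o(1)}$. We may therefore assume that each $\lambda_j$, $j\in J$, is at distance at least $N^{-0.05}$ from all other eigenvalues.

*Their frequencies vary independently.* For $j\in J$ we have $B_{jj}=N\log\lambda_*+O(N)$. The rest of row $j$ has Euclidean norm $O(\sqrt N\log\lambda_*)$. Reading row $j$ of $By=f$, for $f\in W$, gives

$$(B^{-1}f)_j=\frac{f_j+O(N^{-1/2}\|f\|\log\lambda_*)}{B_{jj}}.\tag{8}$$

In particular $v_j=O(\lambda_*/(N\log\lambda_*))$, while $\|v\|=O(N^{-1/2})$. Differentiating $Bv=\Pi\lambda$ at fixed $s$ gives

$$\partial_\lambda v=B^{-1}T,\qquad T=\Pi-\sum_{k<l}\frac{v_k-v_l}{\lambda_k-\lambda_l}(e_k-e_l)(e_k-e_l)^T.\tag{9}$$

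For $k\in J$, our assumptions imply $\sum_{l\ne k}|\lambda_k-\lambda_l|^{-n}\le CN\lambda_*^{-n}$ for $n=1,2$. By Cauchy-Schwarz,

$$\sum_{l\ne k}\Big|\frac{v_k-v_l}{\lambda_k-\lambda_l}\Big|\le\frac C{\log\lambda_*}+\frac C{\lambda_*}.$$

Thus $\|Te_k-e_k\|=o(1)$, and (8) yields

$$\frac{\partial\omega_j}{\partial\lambda_k}=\frac{\delta_{jk}+o(1)}{2N\log\lambda_*},\qquad j,k\in J.\tag{10}$$

*A return constrains these frequencies.* Let $y=\Phi_tx$ be a near return. Since $\alpha\delta\le10^{-3}$, we have $\|L(y)-L(x)\|\le0.005\lambda_*$. For $j\in J$, at least three quarters of the squared norm of $\psi_j(y)$ then lies on eigenvectors of $L(x)$ with eigenvalue above $0.98\lambda_*$.

One of these, $\psi_k(x)$, has overlap at least $1/N$ with $\psi_j(y)$. At some site both vectors therefore have modulus at least $N^{-2}$. Apply Lemma 2(d) to $x$ and to $y$, both of which have law $\mathbb P$. Outside probability $2\exp(-N^{1/4})$,

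$$\operatorname{dist}(\phi_j+t\omega_j-\phi_k,\mathbb Z)\le2N^{-1/3}.$$

Given $\phi$, this confines each $t\omega_j$ modulo 1 to a set of measure at most $4N^{0.04-1/3}$.

Now condition on $\phi$, on $s$, on the other eigenvalues, and on the grid cube of side $N^{-0.1}$ containing $(\lambda_j)_{j\in J}$. If this cube meets our assumptions, the estimates above hold throughout it, and (5) is constant on it up to $1+o(1)$. By (10), $(t\omega_j)_{j\in J}$ has density at most $C\zeta^{-m}$ on a cube of side

$$\zeta=\frac{tN^{-1.1}}{\log\lambda_*}\ge\frac{N^{-0.2}}{\log\lambda_*}.$$

The constraints thus have probability at most

$$\big[CN^{0.04-1/3}(1+\zeta^{-1})\big]^m\le N^{-0.09m}.$$

The sum over the $N^{K_2+4}$ grid times tends to zero.

### 4.4 Short times: $1\le t\le N^{0.9}$

We use locality together with a shearing argument, in the spirit of Marcus's treatment of horocycle flows [18].

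Suppose that two solutions of (3) are bounded by $6\lambda_*$ and agree initially on the sites $|i|\le w$. Iterating the integral equations bounds their difference at site 0 by $C\lambda_*(C\lambda_*t)^w/w!$. This is $o(1)$ for $w=\lceil C'\lambda_*t\rceil$, with $C'$ large. Hence, when the initial $a_i,|b_i|$ are at most $2\lambda_*$, we can compute $b_0(t)$ up to $o(1)$ by closing these $n=2w+1$ sites into a ring.

On this small ring, let $P(t)$ be the Gibbs probability that $|b_0(t)-b_0(0)|>\Delta$, where $\Delta=2\alpha\delta+1$. We claim that $P(t)\ge N^{-o(1)}$, uniformly in $t$.

For large $q$, the $L^q(\mathbb P)$ norms satisfy $\|\dot b_0\|_q\ge cq$ and $\|\ddot b_0\|_q\le Cq^{3/2}$. Taylor's formula and stationarity give $\|b_0(u)-b_0(0)\|_q\ge c\sqrt q$ when $u$ is a small constant multiple of $q^{-1/2}$. Fix $q$ so that this norm exceeds $4\Delta$ and $u\le1/10$. By the Paley-Zygmund inequality, $|b_0(u)-b_0(0)|>2\Delta$ with probability at least some $p_0>0$ independent of $n$. Stationarity then gives

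$$P(t)+P(t+u)\ge p_0.$$

Put $\kappa=1+u/t$. If $(a,b)(\cdot)$ solves (3), so does $\kappa\,(a,b)(\kappa\,\cdot)$. The rescaled initial data have a density with respect to the Gibbs measure whose second moment is

$$\big(1-(\kappa^2-1)^2\big)^{-n(\vartheta+1/2)}\le e^{Cn/t^2}\le e^{C\lambda_*}=N^{o(1)}.$$

Cauchy-Schwarz gives $P(t+u)^2\le N^{o(1)}P(t)$, and the claim follows.

Imposing the bound $2\lambda_*$ on the window costs probability $O(N^{-2})$. The large ring contains at least $N^{0.1-o(1)}$ disjoint windows. They are independent, and each forbids a near return with probability at least $N^{-o(1)}$. A near return at time $t$ therefore has probability at most $\exp(-N^{0.05})$. The sum over grid times again tends to zero, which completes the proof of the theorem. ∎

## 5. The remake: the harmonic chain

For $\alpha=0$, the flow rotates $N$ mutually orthogonal planes of $\mathbb R^{2N}$. The Gibbs measure is a mixture of uniform measures on products of circles. Their radii satisfy $\sum R_k^2\le3N/\beta$ w.h.p.

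Cut the circles into arcs of length at most $\delta$. The torus splits into at most

$$\prod_k\Big(1+\frac{2\pi R_k}\delta\Big)\le\Big(1+\frac{11}{\delta\sqrt\beta}\Big)^N$$

pieces. The cells meeting one piece lie in a Euclidean ball of radius $(1+\sqrt2)\delta\sqrt N$, so by volume there are at most $50^N$ of them. Kac's lemma on the torus bounds the mean of $T_P$ by the number of cells it meets. Hence, w.h.p.,

$$\frac1N\log T_P\le\log\Big(50+\frac{550}{\delta\sqrt\beta}\Big)+o(1).\tag{11}$$

For the Toda lattice, Jensen's inequality bounds $h$ below by the differential entropy of one site minus $2\log\delta$. Thus

$$\liminf_{\alpha\to0}h\ge\log\frac{2\pi e}{\beta\delta^2}.$$

This exceeds the bound in (11) whenever $\delta\sqrt\beta\le1/40$, and is asymptotically twice as large as $\delta\to0$. The limits $N\to\infty$ and $\alpha\to0$ do not commute.

The tori have dimension $N-1$ in both chains, but their sizes differ. One turn of a harmonic angle moves the state by a bounded distance. By Lemma 2(d), one turn of a Toda angle carries a localized excitation around the whole ring.

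## 6. Perspectives

- The exponential law does not depend on the walls of the cells. If a return means $\|\Phi_tx-x\|_\infty<\delta$, the exponent lies between $h-\log9$ and $h$, up to $o(1)$ in probability. Sections 4.3 and 4.4 apply unchanged. In Section 4.2 one enlarges the target by $\delta$, which multiplies the bound (6) by $9^N$.

- The upper bound holds for every confining FPU potential. Our lower bound uses integrability, and for non-integrable potentials it remains open.

- The theorem concerns thermal states. The corresponding problem for a single excited mode, with the return of all $N$ phases required, is not treated here.

## Appendix A: the random Lax matrix

We use the estimates of Wegner and Minami in the form proved in [19]. Add independent diagonal entries of bounded density to a fixed Hermitian $n\times n$ matrix. Then an interval $I$ contains an eigenvalue with probability at most $Cn|I|$, and contains two with probability at most $C(n|I|)^2$.

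**Proof of Lemma 1(a).** Fix $w$, and let $L_I$ be the restriction of $L$ to a window of $w$ consecutive sites. Summing over all windows,

$$(w-1)L=\sum_IL_I-\operatorname{diag}(b).$$

Call $I$ heavy if $\|L_I\|_{HS}>u\lambda_*$. The variable $\frac\vartheta2\|L_I\|_{HS}^2$ has a Gamma law, so this has probability $N^{-u^2+o(1)}$. On unit vectors vanishing on all heavy windows, $|\langle\psi,L\psi\rangle|\le\frac{w+1}{w-1}u\lambda_*$. The min-max principle and Markov's inequality, with $w$ arbitrarily large, give the upper bounds.

For the lower bound, restrict $L$ to $\lfloor N/2\rfloor$ nonadjacent sites. The restriction is diagonal, and its $m$ largest entries are $(1+o(1))\lambda_*$ w.h.p. Interlacing completes the proof.

**Localization.** We recall the argument of Kunz and Souillard [20]. For the open matrix $J_n$ on $n$ consecutive sites, let $\Sigma_n=\sum|\psi(1)\psi(n)|$. The sum runs over unit eigenvectors with eigenvalue in $[-\log N,\log N]$, which w.h.p. means all of them.

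Change variables from $(b_i)$ to the eigenvalue $E$ and the ratios $a_i\psi(i+1)/\psi(i)$. The Jacobian is $\psi(n)^{-2}$. Averaging over $b$ gives

$$\mathbb E_b\Sigma_n=\int_{|E|\le\log N}\langle g_E,U_{a_1}G_EU_{a_2}\cdots G_EU_{a_{n-1}}g_E\rangle\,dE.$$

Here $g$ is the density of $b_i$, $g_E(y)=g(E-y)$, and $G_E$ has kernel $g(E-y-y')$. The operator $U_af(y)=a|y|^{-1}f(a^2/y)$ is unitary on $L^2(\mathbb R)$.

If $G$ denotes convolution with $g$, then $\|G_EU_aG_E\|=\|GU_aG\|$, and this norm is less than 1. Otherwise there would be unit vectors $f_k$ such that both $f_k$ and $U_af_k$ concentrate at zero frequency. Their norms on $[-a,a]$ would tend to zero. This is impossible, because $U_a$ exchanges this interval with its complement. Independence of the $a_i$ now gives

$$\mathbb E\Sigma_n\le Ce^{-cn}\log N.\tag{12}$$

When all eigenvalues lie in $[-\log N,\log N]$, we also have

$$|(E-J_n)^{-1}_{1n}|=\frac{a_1\cdots a_{n-1}}{|\det(E-J_n)|}\le\frac{\Sigma_n}{\operatorname{dist}(E,\operatorname{spec}J_n)}.\tag{13}$$

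**Proof of Lemma 1(b).** The first three conditions follow from the law of large numbers, part (a) and Minami's estimate. For the fourth, choose $E$ within $N^{-4}$ of $\lambda_j$, at distance at least $N^{-6}$ from the spectra of $L$ and $J_{N-1}$. Then

$$\frac A{|D(E)|}=a_{N-1}a_N\,|(E-J_{N-1})^{-1}_{1,N-1}|\,|(E-L)^{-1}_{NN}|\le N^{13}\Sigma_{N-1}.$$

By (12), w.h.p. this is at most $e^{-cN}$. The spacing bound gives $|D(E)|\le|D'(\lambda_j)|$, so $B_{jj}\ge cN$ for every $j$.

**Proof of Lemma 1(c).** Take $n=\lceil\log^2N\rceil$. By (12), w.h.p. $\Sigma_n\le e^{-cn}$ in every window. By Minami's estimate, w.h.p. all block eigenvalues are $N^{-3}$-separated.

A block eigenvector with eigenvalue $\nu$ satisfies $\psi(1)=a_n\psi(n+1)(\nu-J_n)^{-1}_{1n}$, and a similar identity at the other end. By (13), both end values are at most $e^{-c'n}$ for all but $2n$ eigenvectors of each block.

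These vectors, extended by zero, are approximate eigenvectors of $L$. Their eigenvalues lie within $e^{-c''n}$ of eigenvalues of $L$, which are distinct by the separation. By Wegner's estimate, w.h.p. no block eigenvalue is that close to $\eta\mathbb Z$. The number of exceptions is at most $2nN/\ell\le N^{0.96}$. ∎

## Appendix B: proof of Lemma 2

**Finite-gap formulas.** Put $R=D^2-4A^2$, with $\sqrt R\sim D$ at infinity. For regular $\Lambda$, the real set $\{R\le0\}$ consists of $N$ disjoint bands $E_j\ni\lambda_j$, as the period estimates below confirm. Let $\chi_j(z)$ be the harmonic measure of $E_j$ in the complement of the bands. Then $\chi_j(\infty)=1/N$. We use three classical facts; see [10], [11, Chapters 7–9 and 13] and [12].

1. Deleting site $N$ from $L$ leaves one eigenvalue $\mu_k$ in each closed gap. It carries a sign $\sigma_k$, which records whether its Floquet multiplier is inside or outside the unit circle. Put $\xi_k=\sigma_k\operatorname{arccosh}|D(\mu_k)/2A|$. Up to a constant factor, $(\mu_k,\xi_k)$ are canonical coordinates at fixed $s$ and $\sum\lambda_j$. With a sign independent of $k$,
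$$\dot\mu_k=\pm\sigma_k\sqrt{R(\mu_k)}\Big/\prod_{l\ne k}(\mu_k-\mu_l).$$

2. The Abel map $\phi_j=\frac12\sum_k\sigma_k\chi_j(\mu_k)$ modulo 1 identifies the isospectral set with $\mathbb T$. Translation by one site adds the same number $\pm1/N$ to every $\phi_j$.

3. Let $\mathcal C_{jk}=\frac1{2\pi}\int\nabla\chi_j\cdot\nabla\chi_k$, regarded as an operator on $W$. After Poisson summation, the theta-function solution reads
$$a_n^2=A^{2/N}\frac{\Theta(z_{n+1})\Theta(z_{n-1})}{\Theta(z_n)^2},\qquad \Theta(z)=\sum_{k\in W\cap\mathbb Z^N}e^{-(k-z)\cdot\mathcal C^{-1}(k-z)}.$$
Here $z_n$ is $\phi$ translated by a constant depending only on $n$ and $N$.

**Positivity of $B$.** For $f\in W$, spread the charge $f_j$ uniformly on a circle of radius $N^{-4}$ around $\lambda_j$. The logarithmic energy of this neutral distribution is nonnegative. Therefore

$$f\cdot Bf\ge(\min_jB_{jj}-4\log N)\|f\|^2\ge cN\|f\|^2.$$

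Also $\|B\|\le CN\log N$.

**Periods.** For $f\in W$, consider the holomorphic differential

$$\varpi_f=\sum_lf_l\frac{D(z)\,dz}{(z-\lambda_l)\sqrt{R(z)}},\qquad U_f(z)=\operatorname{Re}\int_\infty^z\varpi_f.$$

The function $U_f$ is constant on each band. Writing $U_f=-\sum_j(\hat Bf)_j\chi_j$ defines $\hat B:W\to W$. Put $(\hat If)_j=\frac1{2\pi\mathrm i}\oint_{E_j}\varpi_f$. Green's formula gives $\mathcal C^{-1}=\hat B\hat I^{-1}$.

Let $\Lambda$ range over a complex polydisc of radius $N^{-5}$ around a regular point where $B_{jj}\ge c_0N$. Put $\rho=e^{-c_0N/2}$. On the circles $|z-\lambda_j|=\rho$, and hence outside them, $A/D$ is exponentially small. There $\sqrt R/D=1+O(e^{-cN})$. Each circle encloses exactly two zeros of $R$, by Rouché's theorem.

Inside the $j$th circle, use the variable $\gamma$ defined by $D=\pm2A\cosh\gamma$. Then

$$\frac{D\,dz}{(z-\lambda_l)\sqrt R}=\frac{D}{(z-\lambda_l)D'}\,d\gamma=(\delta_{jl}+O(N^K\rho))\,d\gamma.$$

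From the band edge to $\lambda_j\pm\rho$, the variable $\gamma$ runs from 0 to $B_{jj}+\log\rho+O(e^{-cN})$. Adding the two ends and the middle of the $j$th gap, we find that the integral of $\varpi_f$ across it is $(Bf)_j-(Bf)_{j+1}+O(e^{-cN}\|f\|)$.

Thus $\hat B$ and $\hat I$ are holomorphic in the polydisc, with

$$\hat B=B+O(e^{-cN}),\qquad \hat I=I+O(e^{-cN}).\tag{14}$$

Cauchy's estimates extend (14) to derivatives, and bound derivatives of any fixed order by $N^K$.

**Parts (a) and (b).** We have $\sum_k\sigma_kU_f(\mu_k)=-2(\hat Bf)\cdot\phi$ locally, up to a constant. The polynomial $\sum_lf_lD/(z-\lambda_l)$ has degree at most $N-2$, and its coefficient of $z^{N-2}$ is $f\cdot\lambda$. By fact 1 and Lagrange interpolation, the time derivative of the left side is $\pm f\cdot\lambda$. With a suitable orientation of $\phi$,

$$\omega=\tfrac12(\hat B^T)^{-1}\Pi\lambda.$$

The estimates on $\omega$ follow from (14).

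By fact 1, Liouville measure is proportional to $ds\,d(\sum\lambda_j)\prod d\mu_k\,d\xi_k$. At fixed $\mu$ and $s$, a variation $f\in W$ of $\lambda$ changes $\xi_k$ by $-\sigma_kU_f'(\mu_k)$. The Jacobian from $\lambda$ to $\xi$ is therefore a constant times $\det\hat B$ times the Jacobian from $\mu$ to $\phi$. Liouville measure is thus proportional to $\det\hat B\,ds\,d\lambda\,d\phi$, which gives (5).

In fact 3 we have $1\le\mathcal C^{-1}\le N^2$ by (14). The terms of $\Theta$ are positive, and one is at least $e^{-N^3}$. Those with $|k-z|>N^2$ contribute at most $e^{-N^4/3}$, even after multiplication by a fixed power of $|k-z|$. All moments of $k-z$ of fixed order are therefore polynomially bounded.

It follows that the first two derivatives of $\log\Theta$ in $(\Lambda,z)$, and hence of $r_n$ in $(\Lambda,\phi)$, are bounded by $N^K$. The momenta are determined by $p_{n+1}-p_n=\omega\cdot\nabla_\phi r_n$ and $2\alpha\sum p_n=\sum\lambda_j$. This proves the bound on $\partial_\Lambda x$.

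**Part (c).** We give a quantitative version of the zero-counting argument used for finite-gap nondegeneracy by Krichever and by Bikbaev and Kuksin (see [21]). By (9), it suffices to prove $T\ge N^{-K}$ on $W$.

Let $\zeta_n\in(\lambda_n,\lambda_{n+1})$ be the zeros of $D'$. Since $\sum_l(\zeta_n-\lambda_l)^{-1}=0$, they are at distance at least $cN^{-4}$ from all $\lambda_l$. The $N-1$ vectors $((\lambda_l-\zeta_n)^{-1})_l$ form a basis of $W$. Direct substitution in (9) shows that they are eigenvectors of $T$, with eigenvalues

$$t_n=1+\sum_l\frac{v_l}{\zeta_n-\lambda_l}.$$

Put $\gamma_0=\log|D/A|$, and let $I_n$ be the subinterval of $(\lambda_n,\lambda_{n+1})$ where $\gamma_0\ge0$. Its endpoints are at distance $e^{-B_{jj}}(1+O(e^{-cN}))$ from the adjacent eigenvalues $\lambda_j$. Hence

$$\int_{I_n}\frac{dz}{z-\lambda_l}=B_{nl}-B_{n+1,l}+O(e^{-cN}).$$

Since $Bv=\Pi\lambda$ and $B\ge cN$, there is $v'=v+O(e^{-cN})$ in $W$ for which $Y(z)=1+\sum_lv_l'/(z-\lambda_l)$ has integral zero on every $I_n$. The same is true of $\gamma_0'=D'/D$.

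For real $y$, the polynomial $DY-yD'$ has degree $N$ and a zero in each of the $N-1$ intervals $I_n$. All its zeros are therefore real. Thus $Y/\gamma_0'$ takes no real value in the upper half-plane. Being asymptotic to $z/N$, it has the Herglotz form

$$\frac{Y}{\gamma_0'}=\frac zN+\text{const}+\sum_n\frac{\kappa_n}{\zeta_n-z},\qquad\kappa_n\ge0.$$

After removing its $n$th pole, this function has slope at least $1/N$ on $I_n$. There $\gamma_0'$ has the sign of $\zeta_n-z$. Multiplying by $\gamma_0'$ and integrating gives

$$\kappa_n\int_{I_n}\frac{\gamma_0'\,dz}{\zeta_n-z}\ge\frac1N\int_{I_n}(\zeta_n-z)\gamma_0'\,dz=\frac1N\int_{I_n}\gamma_0\,dz\ge cN^{-4}.$$

The last step holds because $\gamma_0\ge1$ on the middle third of $(\lambda_n,\lambda_{n+1})$. The integrand on the left equals $\sum_l[(z-\lambda_l)(\zeta_n-\lambda_l)]^{-1}$, so its integral is at most $N^K$. Consequently

$$t_n+O(e^{-cN})=Y(\zeta_n)=\kappa_n\sum_l(\zeta_n-\lambda_l)^{-2}\ge N^{-K}.$$

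**Part (d).** By translation invariance and fact 2, it suffices to treat $n=N$. Suppose $|\psi_j(N)|\ge N^{-2}$. We have

$$\frac{\prod_k(z-\mu_k)}{D(z)}=\sum_l\frac{|\psi_l(N)|^2}{z-\lambda_l}.\tag{15}$$

The $j$th term dominates for $|z-\lambda_j|\le N^{-8}$, so no $\mu_k$ lies in that interval.

Let $\mathcal G$ be the Green function of the complement of the bands, with pole at infinity, and let $d$ be the diameter of their union. In the gaps, $\mathcal G=N^{-1}\operatorname{arccosh}|D/2A|\le C\log N$. The function

$$\mathcal G(z)+\log\frac d{|z-\lambda_j|}$$

is harmonic off the bands, including at infinity. It is nonnegative on the bands and at least $cN$ on $E_j$. The maximum principle gives $\chi_j(\mu_k)\le C\log N/N$ for all $k$.

Reversing one $\xi_k$ preserves Liouville measure, $\mu$ and $\Lambda$. Given $(\Lambda,\mu)$, the signs $\sigma_k$ are therefore independent and fair. By (15), our hypothesis on $\psi_j(N)$ depends only on $(\Lambda,\mu)$. Hoeffding's inequality shows that $|\frac12\sum_k\sigma_k\chi_j(\mu_k)|\le N^{-1/3}$, outside probability $2\exp(-cN^{1/3}/\log^2N)$. A union bound over $j$ and $n$ finishes the proof. ∎
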